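# The Distribution of the Nodes in Rational Gaussian Quadrature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the nodes of rational Gaussian quadrature on $[-1,1]$ with the balayage of the poles. For every measure and every $n$ we determine, up to absolute constants, the largest discrepancy that real or conjugate poles can produce with at most $n$ nodes. It is $o(n)$ exactly when the measure is regular, and it is bounded exactly when Szegő's condition holds. In particular, the limit formula of Van Assche and Vanherwegen is valid for all sequences of parameters if and only if the measure is regular. We also give an explicit rate in terms of the weight and show that real poles attain it.

## 1. Introduction

Let $\sigma$ be a probability measure on $[-1,1]$ with infinite support. If the integrand in $\int f\,d\sigma$ has singularities near the interval, it is natural to use a quadrature formula that is exact for rational functions $1/(1+t_kx)$. Van Assche and Vanherwegen [14] studied two such formulas for distinct $t_k\in(-1,1)$. Put $\pi_n(x)=\prod_{k\le n}(1+t_kx)$. The $n$ nodes of *Gaussian quadrature* are the zeros of the $n$th orthogonal polynomial for $d\sigma/\pi_{2n}$. For *orthogonal quadrature* the measure is $d\sigma/(\pi_n\pi_{n+1})$. This paper concerns the distribution of these nodes.

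### 1.1 The limit distribution

Define
$$d\omega(x)=\frac{dx}{\pi\sqrt{1-x^2}},\qquad d\omega_t(x)=\operatorname{Re}\frac{\sqrt{1-t^2}}{1+tx}\,d\omega(x),\qquad \omega_{\pm1}=\delta_{\mp1}.$$
The probability measure $\omega_t$ is the balayage onto $[-1,1]$ of a unit mass at the pole $-1/t$. Theorem 2 of [14] states that if the $t_k$ have the asymptotic distribution $\nu$, then the nodes of both formulas have the asymptotic distribution
$$\mu=\int\omega_t\,d\nu(t).\tag{1.1}$$
It assumes that $\sigma$ has an almost everywhere positive density, and it imposes a logarithmic integrability condition on $\nu$.

Let $\gamma_n$ be the leading coefficient of the $n$th orthonormal polynomial of $\sigma$. We call $\sigma$ *regular* if $\gamma_n^{1/n}\to2$. This is regularity in the sense of Stahl and Totik, with support $[-1,1]$. For poles that stay away from the interval, their theory gives the limit distribution for regular measures [13, §§3.3, 6.1]; see [2] for complex measures. López [11] and de la Calle Ysern and López [4] obtained ratio asymptotics with poles approaching the interval, assuming an almost everywhere positive density and a divergence condition on the poles.

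Eichinger, Lukić and Young [5] treat general compact supports and finitely many periodically repeated real poles. They show that regularity implies the expected distribution of zeros, and that the converse holds unless the measure is carried by a polar set.

### 1.2 Discrepancy

As in Gautschi [8], we allow complex parameters. A *rule with $n$ nodes* is given by a list $t_1,\dots,t_{2n}$ in $\mathbb C\setminus((-\infty,-1]\cup[1,\infty))$ that is invariant under conjugation. Repetitions are allowed. Its nodes $x_j$ and weights $\beta_j$ integrate $Q/\pi_{2n}$ exactly whenever $\deg Q\le 2n-1$. Put
$$\lambda=\sum_{j=1}^n\delta_{x_j}-\frac12\sum_{k=1}^{2n}\omega_{t_k},\qquad \Delta(x)=\lambda([-1,x]),$$
$$\|\lambda\|=\sup\Big\{\Big|\int f\,d\lambda\Big|:\ f\in C^2[-1,1],\ |f'|\le1,\ |f''|\le1\Big\}.$$
Let $D_n$ be the supremum of $\|\lambda\|$ over all rules with at most $n$ nodes. Let $D_n^{\mathbb R}$ be the supremum over those with real parameters.

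Let $\mathcal R_n$ be the set of quotients $R=Q/\Pi\not\equiv0$ of polynomials of degree at most $2n$, with $Q\ge0$ and $\Pi>0$ on $[-1,1]$. Define
$$J(R)=\int\log R\,d\omega-\log\int R\,d\sigma,\qquad H_n=\sup_{R\in\mathcal R_n}J(R).$$
This is Szegő's extremal problem with free poles. Our main result, Theorem 1, is that
$$1+D_n\asymp 1+E_n,\qquad E_n=\min_{0\le m\le n}(m+H_n-H_m),\tag{1.2}$$
with absolute constants and with no hypothesis on $\sigma$. Section 4 characterizes the measures for which (1.1) always holds, and those for which $D_n$ is bounded. Section 5 treats real parameters.

Bounding a discrepancy through a logarithmic potential is a classical method, going back to Erdős and Turán [6]; see [1]. We combine it with the Bernstein–Szegő polynomials, Frostman's shift of a Blaschke product [7], and the error formula for multipoint Padé approximants [9]. The main new step is Lemma 4, which compares two different rules.

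## 2. Connection with the extremal problem

Below, $C$ denotes a constant that may change from line to line and is absolute unless stated otherwise. We write $\|\cdot\|_1$ for the norm of $L^1(\omega)$ and $T_k$ for the Chebyshev polynomials.

Write $t_k=-2c_k/(1+c_k^2)$ with $|c_k|<1$. We also call the $c_k$ parameters. To a rule we attach
$$\Pi(x)=\prod_{k=1}^{2n}(1-2c_kx+c_k^2),\qquad P(x)=\prod_{j=1}^n2(x-x_j),\qquad U=\frac{P^2}{\Pi},\qquad h=-\log\int U\,d\sigma .$$
The polynomial $P$ minimizes $\int P^2\,d\sigma/\Pi$ among polynomials $2^nx^n+\cdots$. Both $\log\Pi$ and $\log U$ have $\omega$-mean zero, so $h=J(U)\le H_n$. If all parameters vanish, then $h=2\log(2^{-n}\gamma_n)$.

Suppose that $Q\ge0$ on $[-1,1]$, $\deg Q\le k$ and $\int\log Q\,d\omega=0$. By the Fejér–Riesz theorem,
$$Q(\cos\theta)=|p(e^{i\theta})|^2,\tag{2.1}$$
where $p$ is a real polynomial of degree at most $k$, with $p(0)=1$ and no zeros in the open unit disk. In particular $Q\le4^k$. For $Q=\Pi$ this polynomial is $q(\zeta)=\prod(1-c_k\zeta)$. Every polynomial of degree at most $2n$ that is positive on $[-1,1]$ is a multiple of some $\Pi$. Since the support of $\sigma$ is infinite, the bound $\Pi\le16^n$ shows that $H_n$ is finite. Clearly $0=H_0\le H_1\le\cdots$.

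For $z=x+iy$ write $z=\frac12(\zeta+1/\zeta)$ with $|\zeta|\le1$. The Green function of the complement of $[-1,1]$ is
$$g(z,c)=\log\Big|\frac{1-\bar c\zeta}{\zeta-c}\Big|=\frac12\log\Big(1+\frac{(1-|c|^2)(1-|\zeta|^2)}{|\zeta-c|^2}\Big).\tag{2.2}$$
Put $G(z)=\sum_kg(z,c_k)$. The Poisson expansion gives $\int T_k\,d\omega_t=\operatorname{Re}c^k$, and hence
$$\int\log|2(z-s)|\,d\omega_t(s)=\log\frac{|1-c\zeta||1-\bar c\zeta|}{|\zeta|}=\log|1-2cz+c^2|+g(z,c).$$
Summing over the parameters, we obtain
$$u(z):=\log|U(z)|-G(z)=2\int\log|2(z-s)|\,d\lambda(s).\tag{2.3}$$

**Lemma 1.** *Let $\Pi_1,\Pi_2$ be polynomials that are positive on $[-1,1]$, with $\deg\Pi_2\le2k\le2n$. Let $N(x)$ count the zeros in $[-1,x]$ of the orthogonal polynomial of degree $n$ for $d\sigma/(\Pi_1\Pi_2)$. Let $N_1(x)$ count those of the polynomial of degree $n-k$ for $d\sigma/\Pi_1$. Then $N_1\le N\le N_1+k$.*

*Proof.* Multiply the weights of the $n$-point Gauss formula for $d\sigma/(\Pi_1\Pi_2)$ by $\Pi_2(x_j)$. The resulting positive measure has the same moments as $d\sigma/\Pi_1$ up to order $2(n-k)-1$. On its $L^2$ space, multiplication by $x$ has eigenvalues $x_1,\dots,x_n$. The zeros counted by $N_1$ are the eigenvalues of the compression of this operator to polynomials of degree less than $n-k$. Cauchy's interlacing theorem gives the result. ∎

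Thus deleting $2k$ parameters and $k$ nodes from a rule changes $\Delta$ by at most $k$. Integration by parts gives $\|\lambda\|\le2\sup|\Delta|$, and so
$$D_{n+1}\le D_n+2.\tag{2.4}$$

Next take $\Pi_1=\pi_n\pi_{n+1}$ and $\Pi_2=1+t_{n+1}x$. We see that the nodes of orthogonal quadrature interlace those of the Gaussian rule with parameters $t_1,t_1,\dots,t_{n+1},t_{n+1}$. Our upper bounds therefore apply to orthogonal quadrature as well.

**Lemma 2.** *For a rule with $n$ nodes, let $Q\not\equiv0$ be nonnegative on $[-1,1]$, with $\deg Q\le2n-1$. Then $h\ge J(Q/\Pi)-\log4$.*

*Proof.* Normalize $Q$ as in (2.1). The Bernstein–Szegő polynomial $T(\cos\theta)=2\operatorname{Re}\big(e^{-in\theta}p(e^{i\theta})\big)$ has the form $2^nx^n+\cdots$ and satisfies $T^2\le4Q$. The extremal property of $P$ gives $e^{-h}\le4\int Q\,d\sigma/\Pi$. ∎

**Lemma 3.** *Every rule satisfies*
$$\|\lambda\|\le C\|\log U\|_1,\qquad \omega\{|\Delta|>s\}\le \frac Cs\|\log U\|_1,\qquad \int x\log U\,d\omega=-2\int x\,d\lambda .$$

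*Proof.* Let $m_k=\int T_k\,d\lambda$. By (2.3) we have the Fourier expansions
$$\log U(\cos\theta)\sim-\sum_{k\ge1}\frac{4m_k}k\cos k\theta,\qquad 2\pi\Delta(\cos\theta)\sim-\sum_{k\ge1}\frac{4m_k}k\sin k\theta .$$
The first gives the stated identity and the bound $|m_k|\le\frac k2\|\log U\|_1$. If $f=\sum a_kT_k$ is a test function, then $f(\cos\theta)$ has a bounded second derivative. Hence $\sum k^4a_k^2\le C$ and $\sum k|a_k|\le C$, which proves the first inequality. The second is Kolmogorov's weak-type inequality for conjugate functions. ∎

## 3. Discrepancy of the nodes

The next lemma compares two rules of small discrepancy. If the second has the denser nodes somewhere, then its value of $h$ cannot be much smaller than that of the first. Primes refer to the second rule.

**Lemma 4.** *Let $x_0$ be real, $0<a\le1-|x_0|$ and $A\ge1$, and put $\Omega=\{x+iy:|x-x_0|+2|y|\le a\}$. Consider two rules with $\Pi=\Pi_0\Pi_1$ and $\Pi'=\Pi_0\Pi_1'$, where $\Pi_1\Pi_1'$ has no zeros in $\Omega$. Let $W=\frac12(G'-G)$, with common terms cancelled. Suppose that*
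$$M|y|\le W(z)\le AM|y|\quad(z\in\Omega),\qquad M\ge3000A^2a^{-3}\,(1+\|\lambda\|+\|\lambda'\|).$$
*Then $h\le h'+AMa$.*

*Proof.* Put $\delta=1+\|\lambda\|+\|\lambda'\|$. The first rule is exact for the function $s\mapsto(1-U(s)/U(z))/(z-s)$. Therefore
$$\mathcal E(z):=\int\frac{d\sigma(s)}{z-s}-\sum_j\frac{\beta_j}{z-x_j}=\frac1{U(z)}\int\frac{U(s)}{z-s}\,d\sigma(s).$$
For nonreal $z\in\Omega$, the modulus of the last integral lies between $e^{-h}|y|/4$ and $e^{-h}/|y|$. The lower bound comes from its imaginary part. Also $|u(z)|\le2\|\lambda\|/y^2$ by (2.3). The same facts hold for the second rule.

Both $\mathcal E$ and $\mathcal E'$ vanish at the zeros of $\Pi_0$, counting multiplicities. Hence $S=(\mathcal E-\mathcal E')PP'/\Pi_0$ is a polynomial, and
$$v=\log|S|-\tfrac12\log|\Pi_1\Pi_1'|$$
is subharmonic near $\Omega$ or identically $-\infty$.

Let $F$ and $F'$ be $\mathcal E$ and $\mathcal E'$ multiplied by $PP'/(\Pi_0|\Pi_1\Pi_1'|^{1/2})$, so that $v=\log|F-F'|$. By (2.3), this factor has modulus $\exp\frac12(G+G'+u+u')$. The preceding estimates give
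$$\big|\log|F|+h-W\big|\le\frac{3\delta}{y^2},\qquad \big|\log|F'|+h'+W\big|\le\frac{3\delta}{y^2}.\tag{3.1}$$

Suppose that $h-h'>AMa$. Since $2W\le AMa$ on $\Omega$, (3.1) implies
$$v+h'\le-M|y|+4\delta/y^2\qquad(z\in\Omega,\ y\ne0).\tag{3.2}$$
Put $\xi=(z-x_0)/a$ and $b=\operatorname{Re}[(1-\xi)^{-2}+(1+\xi)^{-2}]$. In $\Omega$ we have $\operatorname{Re}(1\pm\xi)^{-2}\ge\frac35|1\pm\xi|^{-2}$. On $\partial\Omega$, where $|\operatorname{Im}\xi|=\frac12(1-|\operatorname{Re}\xi|)$, direct computation gives
$$-|y|/a\le\tfrac12\operatorname{Re}\xi^2-\tfrac14,\qquad a^2/y^2\le9b .$$
By (3.2), the subharmonic function
$$v+h'-Ma\big(\tfrac12\operatorname{Re}\xi^2-\tfrac14\big)-36\delta b/a^2$$
is nonpositive on the nonreal part of $\partial\Omega$. It tends to $-\infty$ at the two real corners. We apply the maximum principle at $z_0=x_0+ia/(8A)$, where $\operatorname{Re}\xi^2\le0$ and $b\le2$, and find
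$$v(z_0)+h'\le-Ma/4+72\delta/a^2.\tag{3.3}$$

On the other hand, $W(z_0)\le Ma/8$. By (3.1),
$$\log|F'(z_0)/F(z_0)|\ge\tfrac34Ma-384A^2\delta/a^2\ge\log2 .$$
It follows that
$$v(z_0)+h'\ge-Ma/8-192A^2\delta/a^2-\log2 .$$
Together with (3.3), this gives $M\le2120A^2a^{-3}\delta$, contrary to the hypothesis. ∎

**Theorem 1.** *There is an absolute constant $C$ such that, for every $\sigma$ and every $n\ge1$,*
$$C^{-1}(1+E_n)\le1+D_n\le C(1+E_n).$$
*Moreover, every rule with at most $n$ nodes satisfies*
$$\omega\{x:|\Delta(x)|>s\}\le C(1+E_n)/s\qquad(s>0).$$

*Proof of the upper bounds.* Take a rule with $k\le n$ nodes, and let $0\le m\le n$. If $m\ge k$, then $|\Delta|\le m$, which suffices. So assume $m<k$.

Choose $R_0=Q_0/\Pi_0\in\mathcal R_m$ with $J(R_0)\ge H_m-1$, normalized so that $\log Q_0$ and $\log\Pi_0$ have $\omega$-mean zero. Remove a conjugation-invariant list of $2m+2$ parameters from the rule. Insert instead the $2m$ parameters of $\Pi_0$ and two zeros. By Lemma 1, this changes $\Delta$ by at most $2m+2$.

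We now work with the modified rule. Written over its denominator $\Pi$, the function $R_0$ has a numerator of degree at most $2k-2$. Lemma 2 gives $\int U\,d\sigma\le4\int R_0\,d\sigma$. Thus $R_0+U\in\mathcal R_n$ and $\int(R_0+U)\,d\sigma\le5e^{1-H_m}$. By the definition of $H_n$,
$$\int\log^+\frac U{R_0}\,d\omega\le\int\log\frac{R_0+U}{R_0}\,d\omega=\int\log(R_0+U)\,d\omega\le H_n-H_m+3 .$$
Since $\log\Pi_0$ has mean zero, we also have
$$\int\log^+R_0\,d\omega\le\int\log^+Q_0\,d\omega+\int\log^+\Pi_0\,d\omega\le2m\log16 .$$
Finally $\log U$ has mean zero, so
$$\|\log U\|_1=2\int\log^+U\,d\omega\le C(1+m+H_n-H_m).$$
Apply Lemma 3, return to the original rule, and minimize over $m$.

*Proof of the lower bound.* Let $m$ be the least integer with $m\ge C_1(1+D_n)$, where the absolute constant $C_1$ will be chosen large. If $2m+2>n$, then $E_n\le n<2m+2$ and we are done. Assume that $2m+2\le n$.

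Fix $R=Q/\Pi\in\mathcal R_n$, with $\Pi(\cos\theta)=|q(e^{i\theta})|^2$ as in (2.1). We construct three rules.

For the first, we use a Frostman shift to move the poles towards the interval. Put
$$\tilde q(\zeta)=q(\zeta)+\tfrac12\zeta^{2n+2}q(1/\zeta).$$
On the unit circle $\frac12|q|\le|\tilde q|\le\frac32|q|$, and by Rouché's theorem $\tilde q$ has no zeros in the closed disk. Its constant term is $1$ and its leading coefficient is $\frac12$. Hence
$$\tilde q(\zeta)=\prod_{k=1}^{2n+2}(1-c_k\zeta),\qquad \prod_k|c_k|=\tfrac12,\qquad \sum_k(1-|c_k|)<1.\tag{3.4}$$
The first rule has these parameters and $n+1$ nodes. By (2.4), its discrepancy is at most $D_n+2$. By Lemma 2 and the inequality $|\tilde q|\ge\frac12|q|$,
$$h\ge J(R)-\log16.\tag{3.5}$$

After reflecting the interval if necessary, we may assume that at most $n+1$ of the $c_k$ have positive real part. The second rule consists of these $c_k$ and $j$ zeros, where $j\in\{2m,2m+1\}$ makes the total even. It has at most $n/2+m+1\le n$ nodes.

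The third rule has $4m$ zero parameters. It has $2m\le n$ nodes, and $h''\le H_{2m}$.

Let $\Omega_\pm$ be the rhombi of Lemma 4 with $x_0=\pm\frac12$ and $a=\frac14$. On both we have $\frac12|y|\le g(z,0)\le2|y|$. On $\Omega_\pm$ the quantity $\pm\operatorname{Re}\zeta$ has a positive lower bound. So (2.2) gives an absolute constant $C_0$ with
$$0\le g(z,c)\le C_0(1-|c|)|y|\qquad(z\in\Omega_\pm,\ \pm\operatorname{Re}c\le0).\tag{3.6}$$

Compare the first two rules on $\Omega_+$, with $\Pi_0$ formed from the parameters of positive real part. Compare the last two on $\Omega_-$, with $\Pi_0=1$. In each case the factors outside $\Pi_0$ have no zeros in the rhombus. The two functions $2W$ are
$$j\,g(z,0)-\sum_{\operatorname{Re}c_k\le0}g(z,c_k)\qquad\text{and}\qquad(4m-j)\,g(z,0)-\sum_{\operatorname{Re}c_k>0}g(z,c_k).$$
By (3.4) and (3.6), in both cases
$$\tfrac14m|y|\le W\le3m|y|$$
as soon as $m\ge2C_0+2$. For $C_1$ large enough, Lemma 4 therefore applies with $M=m/4$ and $A=12$. It gives
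$$h\le h'+\tfrac34m\le h''+\tfrac32m\le H_{2m}+\tfrac32m .$$
Combining this with (3.5) and taking the supremum over $R$, we obtain $H_n-H_{2m}\le\frac32m+3$. Hence $E_n\le\frac72m+3\le C(1+D_n)$. ∎

The theorem does not require the parameters to have a limit distribution, or to be retained from one $n$ to the next. The poles may approach any point of $[-1,1]$ at any speed.

## 4. Convergence results

We can now identify the exact hypothesis under which (1.1) holds.

**Theorem 2.** *The following are equivalent.*

1. *The measure $\sigma$ is regular.*
2. *$D_n=o(n)$.*
3. *For every sequence $t_k\in(-1,1)$ with an asymptotic distribution $\nu$, the nodes of Gaussian and of orthogonal quadrature have the asymptotic distribution (1.1).*
4. *For one of the two formulas, (1.1) holds for some real sequence $t_k\to0$ and for some real sequence $t_k'\to\tau$ with $0<|\tau|<1$.*

*Proof.* (1)⇒(2). Since $E_n\le H_n$, it suffices to show that $H_n=o(n)$. Let $R=Q/\Pi\in\mathcal R_n$, with parameters $c_k$. Fix $0<r<1$ and $j\ge1$, and put
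$$V(\cos\theta)=\prod_{k=1}^{2n}\Big|\frac{1-(rc_ke^{i\theta})^j}{1-rc_ke^{i\theta}}\Big|^2 .$$
Then $V$ is a polynomial of degree at most $2n(j-1)$, and $\int\log V\,d\omega=0$. We have $|1-rc|^2\ge r|1-c|^2$ for $|c|\le1$, so
$$V\le r^{-2n}(1+r^j)^{4n}/\Pi .$$
Apply Lemma 2 to $QV$ and to the rule with $nj+1$ nodes and zero parameters. This gives
$$H_n\le2\log(2^{-nj-1}\gamma_{nj+1})+2n\log(1/r)+4nr^j+\log4 .$$
Divide by $n$, and let first $n\to\infty$, then $j\to\infty$, then $r\to1$.

(2)⇒(3). The moments $\int T_k\,d\omega_t=c^k$ show that $t\mapsto\omega_t$ is weakly continuous on $[-1,1]$. Hence $\frac1{2n}\sum_{k\le2n}\omega_{t_k}\to\mu$. Since $\lambda/n\to0$ weakly, the Gaussian nodes have the distribution $\mu$. Orthogonal quadrature follows by doubling the parameters, as explained after Lemma 1.

(3)⇒(4) is immediate.

(4)⇒(1). By doubling the parameters if necessary, we may assume that the formula is Gaussian. Write $h_n,G_n,\lambda_n$ for the first sequence, and add primes for the second. The test functions with $f(0)=0$ form a precompact subset of $C[-1,1]$. Weak convergence therefore gives $\|\lambda_n\|+\|\lambda_n'\|=o(n)$.

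By (2.2), the function $\kappa(z,t)=g(z,c)/|y|$ extends continuously in $(z,t)$ to the points $x,t\in(-1,1)$, with
$$\kappa(x,t)=\frac{\sqrt{1-t^2}}{(1+tx)\sqrt{1-x^2}} .$$
Near any point of $(-1,1)$ we thus have, uniformly,
$$\frac{G_n(z)}{2n|y|}\to\kappa(z,0),\qquad \frac{G'_n(z)}{2n|y|}\to\kappa(z,\tau).$$
The ratio $\kappa(x,\tau)/\kappa(x,0)$ equals $(1-\tau^2)^{-1/2}$ at $x=-\tau$ and $(1-\tau^2)^{1/2}$ at $x=0$.

Fix $\beta$ with $1<\beta<(1-\tau^2)^{-1/2}$. There are constants $\eta>0$ and $A$ such that
$$\eta n|y|\le\tfrac12(G_n'-G_k)\le A\eta n|y|$$
in a fixed neighborhood of $-\tau$, for large $n$ and all $n\le k\le\beta n$. For each small $a$, Lemma 4 with $\Pi_0=1$ gives $h_k\le h'_n+A\eta an$ for large $n$. Hence $h_k\le h_n'+o(n)$. The same argument at $x=0$, with the two sequences interchanged, gives $h_n'\le h_n+o(n)$. Consequently
$$h_k\le h_{\lceil k/\beta\rceil}+o(k).$$
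Iterating and summing a geometric series, we obtain $\limsup h_n/n\le0$.

Since $t_k\to0$, the denominators for the first sequence are $e^{o(n)}$ uniformly on $[-1,1]$. Hence $h_n=2\log(2^{-n}\gamma_n)+o(n)$. As $\gamma_n\ge2^{n-1}$ always holds, $\sigma$ is regular. ∎

The second sequence in (4) cannot be omitted. Take the symmetric measure whose recurrence coefficients are $a_n=\frac12$, except that $a_n=\frac12e^{-n}$ when $n$ is a factorial. It is not regular. Yet its $n\times n$ Jacobi matrix differs from the free one by rank $o(n)$, so the zeros of its orthogonal polynomials have the distribution $\omega$.

We turn to rates. Let $w$ be the density of the absolutely continuous part of $\sigma$ with respect to $\omega$, and put
$$I_n=\int\min\{n,\log^+(1/w)\}\,d\omega .$$

**Theorem 3.**

1. *For every $\sigma$ we have $D_n\le C(1+I_n)$.*
2. *If $\sigma$ is regular, then $1+D_n\asymp1+H_n$, with constants depending on $\sigma$.*
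3. *The sequence $D_n$ is bounded if and only if $\int\log w\,d\omega>-\infty$.*

*Proof.* (1) Let $R\in\mathcal R_n$ with $\int R\,d\sigma=1$, and put $X=\int\log(1+R)\,d\omega$. Apply (2.1) to the numerator and denominator of $1+R$. This gives a function $\Phi$, analytic in the closed disk, with
$$2\operatorname{Re}\Phi(e^{i\theta})=\log(1+R(\cos\theta)),\qquad\Phi(0)=X/2,\qquad|\operatorname{Im}\Phi|\le2\pi n .$$
For $\alpha\ge0$ and $|\beta|\le\pi/4$ we have
$$\operatorname{Re}\tanh(\alpha+i\beta)=\frac{\sinh2\alpha}{\cosh2\alpha+\cos2\beta}\le\min\{1,2\alpha\}.$$
The mean value property of $\tanh(\Phi/8n)$ therefore gives
$$\tanh\frac X{16n}\le\frac1{8n}\int\min\{8n,\log(1+R)\}\,d\omega\le\frac{1+8I_n}{8n}.$$
In the last step we used $\log(1+R)\le Rw+\log^+(1/w)$. Since $\tanh s\ge\frac12\min\{1,s\}$ and $J(R)\le X$, we conclude that
$$\min\{16n,H_n\}\le4+32I_n.\tag{4.1}$$
Now use Theorem 1 and $E_n\le\min\{n,H_n\}$.

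(2) The proof of Theorem 2 shows that $H_m\le m+C_\sigma$ for all $m$. Hence $H_n-C_\sigma\le E_n\le H_n$.

(3) Sufficiency follows from (1). Conversely, if $D_n$ is bounded, then $\sigma$ is regular by Theorem 2, and $H_n$ is bounded by (2). Szegő's theorem [12, Ch. 2], applied to the symmetric lift of $\sigma$ to the circle, states that
$$\inf_{p(0)=1}\int|p(e^{i\theta})|^2\,d\sigma(\cos\theta)=\exp\int\log w\,d\omega,$$
where $p$ runs over real polynomials. Therefore $-\int\log w\,d\omega\le\sup_nH_n<\infty$. ∎

Under the hypothesis of [14] we have $I_n=o(n)$, so part (1) gives a rate for (1.1) that is uniform in the parameters. Truncated logarithmic integrals were used for the polynomial Szegő problem by Borichev, Kononova and Sodin [3], with a different level of truncation.

## 5. Examples with real parameters

The upper bounds above apply to $D_n^{\mathbb R}$, but the lower bound in Theorem 1 used nonreal parameters. We first show that real parameters attain the rate $I_n$ for every monotone weight.

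**Theorem 4.** *If $d\sigma=w\,d\omega$ with $w$ positive and monotone on $(-1,1)$, then $1+D_n^{\mathbb R}\asymp1+I_n$, with constants depending on $w$.*

*Proof.* We may assume that $w$ is nonincreasing. Put $V=\log^+(1/w)$. The set $\{V>2^j\}$ is empty or an interval ending at $1$; let $\delta_j$ be its length. Define
$$R_j=\Big(\frac{2\delta_j}{\delta_j+1-x}\Big)^{2^j},\qquad R=1+\sum_{1\le2^j\le n}2^{-j}R_j,$$
omitting terms with $\delta_j=0$. The function $R$ has real poles and degree at most $2n-1$. Since $R_j\le\max\{1,1/w\}$, we have $\int R\,d\sigma\le5$.

If $V(x)>2^j$, then $R_j(\frac{1+x}2)\ge(4/3)^{2^j}$. It follows that
$$\log R\big(\tfrac{1+x}2\big)\ge\tfrac18\min\{n,V(x)\}-C .$$
Integrate over $0<x<1$, and use $R\ge1$ and the monotonicity of $V$. This gives $J(R)\ge I_n/32-C$. By Lemma 2, the rule with $n$ nodes and the denominator of $R$ satisfies
$$h\ge I_n/32-C .$$

We have $\int\log(1+e^hU)\,d\omega\le H_n+\log2$ and $\int e^hU\,d\sigma=1$. Using Lemma 3 and splitting the integral at $1-\varepsilon$, we get
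$$h+2\int x\,d\lambda=\int(1-x)\log(e^hU)\,d\omega\le\varepsilon(H_n+\log2)+\frac2{w(1-\varepsilon)} .$$
Since $I_n=o(n)$, (4.1) gives $H_n\le4+32I_n$ for large $n$. With $\varepsilon=2^{-11}$ we obtain $2\|\lambda\|\ge I_n/64-C_w$. The upper bound is Theorem 3(1). ∎

For instance, let $w$ be proportional to $\exp(-(1-x)^{-\alpha})$ with $\alpha>0$. Then $1+D_n^{\mathbb R}$ has order $1$ for $\alpha<\frac12$, order $\log n$ for $\alpha=\frac12$, and order $n^{1-1/(2\alpha)}$ for $\alpha>\frac12$.

For general measures, however, nonreal parameters are indispensable in Theorems 1 and 3(3).

**Theorem 5.** *There is a pure point measure for which $D_n^{\mathbb R}$ is bounded, while $D_n\to\infty$.*

*Proof.* Let $n_k=2^{2^k}$, and let $\sigma_k$ be the average of the unit masses at $\cos(2\pi j/n_k)$, $0\le j<n_k$. Put $\sigma=\sum_{k\ge1}2^{-k}\sigma_k$. Theorem 3(3) gives $D_n\to\infty$.

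Consider a rule with $n$ nodes and real parameters. By Lemma 1 we may assume that two of the parameters vanish. Put $M=\sum(1-|c_i|)\ge2$ and $R=e^hU$. We shall prove that
$$h\ge\log\log M-C,\qquad\int\log^+\frac R{\log M}\,d\omega\le C.\tag{5.1}$$
These inequalities give $\|\log U\|_1=2\int\log^+U\,d\omega\le C$, and Lemma 3 then completes the proof.

*The first inequality.* If $M<40$, apply Lemma 2 with $Q=\Pi$. Otherwise let $k$ be maximal with $N=n_k\le M/10$. The Blaschke product
$$B(\zeta)=\frac{\zeta^{2n-2}q(1/\zeta)}{q(\zeta)}=\sum_jb_j\zeta^j$$
satisfies $|B|\le e^{-(M-2)/6}$ on $|\zeta|=\frac12$. By Cauchy's estimates, $b(\zeta)=\sum_{j<N}b_j\zeta^{N-j}$ is bounded by $2^Ne^{-(M-2)/6}$ on the unit circle.

Put $r=1-\zeta^N+bB$. Since $1/B(\zeta)=B(1/\zeta)$, the function $\zeta^N/B-b$ is bounded at infinity. Hence $rq$ is a polynomial of degree at most $2n-2$, and $r(0)=1$. The function $1-\zeta^N$ vanishes at the points corresponding to the supports of $\sigma_1,\dots,\sigma_k$. Therefore
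$$\int|r(e^{i\theta})|^2\,d\sigma(\cos\theta)\le8\cdot2^{-k}+2\cdot4^Ne^{-(M-2)/3}\le\frac C{\log M}.$$
Lemma 2, applied to $Q=|rq|^2$, gives the first inequality in (5.1).

*The second inequality.* Put $Y=M+\int\log^+R\,d\omega$. Let $\Gamma$ be the contour $|x|+2|y|=1$, and write $\rho=|1-z^2|^{1/2}$. On $\Gamma$ we have
$$1-|\zeta|\asymp|\operatorname{Im}\zeta|\asymp\rho,\qquad\operatorname{Re}(1-z^2)^{-1}\asymp\rho^{-2}.$$
By (2.3), $\log|R|-G$ is the Poisson integral of $\log R$ in the variable $\zeta$. Since the $c_i$ are real, (2.2) gives $G\le CM/\rho$ on $\Gamma$. Hence $\log|R|\le CY/\rho$ there.

For $0<\delta\le1$ put $\psi(z)=\exp(-\delta^2/(1-z^2))$. The Cauchy transform of $\sigma_k-\omega$ is
$$\frac{2\zeta^{n_k}}{\sqrt{z^2-1}\,(1-\zeta^{n_k})}.$$
The function $R\psi$ is analytic inside $\Gamma$ and vanishes at $\pm1$ faster than any power. Cauchy's formula therefore gives, with an absolute $\eta>0$,
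$$\Big|\int R\psi\,d(\sigma_k-\omega)\Big|\le C\int_\Gamma\rho^{-2}\exp\Big(\frac{CY}\rho-\frac{\eta\delta^2}{\rho^2}-\eta n_k\rho\Big)|dz| .$$
Since $\delta^2/\rho^2+n_k\rho\ge\delta^{4/3}n_k^{1/3}/\rho$, the right side is bounded by an absolute constant once $n_k\ge C_2Y^3/\delta^4$, with $C_2$ large. Take the least such $k$. As $\int R\,d\sigma_k\le2^k$, we obtain
$$\int_{\sqrt{1-x^2}\ge\delta}R\,d\omega\le e\int R\psi\,d\omega\le C\,2^k\le C\log(Y/\delta).$$
Integration over $\delta$ gives $\int\sqrt{1-x^2}\,R\,d\omega\le C\log Y$. Since $\log(1-x^2)\in L^1(\omega)$, it follows that
$$\int\log^+(R/\log Y)\,d\omega\le C .$$
Thus $Y\le M+C+\log^+\log Y$, so $Y\le CM$. This proves (5.1). ∎

We have not determined the exact order of $D_n^{\mathbb R}$ for an arbitrary measure. Theorem 2 shows that it is $o(n)$ precisely for regular measures, and Theorem 5 shows that it can be of smaller order than $D_n$. Standard facts about Green functions and balayage used above can be found in [10].
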